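\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\prt}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{A convergent and uniformly valid solution\\
for a frictional shallow-water undular bore}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
El, Grimshaw and Kamchatnov described the steady undular bore of the
Kaup-Boussinesq-Burgers system by a formal solution of the Whitham equations.
We show that the extrema of this bore obey an exact recurrence. Its terms are
power series in the viscosity $\nu$, with a radius of convergence that is
uniform from the soliton edge to the harmonic edge. Truncation at order $N$
gives the profile, including its phase, with an error of at most
$(C\nu)^{N-1}$ on the whole line. The Whitham solution is the continuum limit
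of the recurrence. We determine its two free constants and prove that the true
crests are displaced from it by a universal Gamma-function term, which does not
vanish with $\nu$. The next term, of order $\nu\ln^2\nu$, is found explicitly.
The results hold for bores of any strength, and also for the KdV-Burgers
equation and the viscous Peregrine system.
\end{abstract}

\vspace{0.5cm}

{\bf A weakly viscous bore carries a long train of waves, which begins with
nearly solitary pulses and ends in small ripples. Averaging over the waves
predicts the envelope of the train. It does not say where the individual crests
are, and it loses its justification at the front, where the waves are largest.
Here averaging is replaced by an exact rule that leads from each crest or trough
to the next one. The rule can be expanded in the viscosity, and for small
viscosity the resulting profiles converge to the bore uniformly along its
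entire length. This also shows precisely how accurate the averaged description
is and how it has to be corrected.}

\section{Introduction}

Since the work of Benjamin and Lighthill (1954), a steady undular bore has been
pictured as the motion of a weakly damped particle, which leaves a maximum of a
potential and settles in the neighbouring well. For the Korteweg-de
Vries-Burgers (KdVB) equation, Johnson (1970) represented this motion by a
slowly varying cnoidal wave matched to a solitary wave. The same modulation was
later obtained from the Whitham equations (Gurevich and Pitaevskii 1987; Avilov,
Krichever and Novikov 1987). El, Grimshaw and Kamchatnov (2005), cited below as
EGK, extended the theory to the bi-directional Kaup-Boussinesq-Burgers (KBB)
system, whose four steady modulation equations they reduced to one. The
modified KdVB equation was treated by Calazans de Brito and Kamchatnov (2023).
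These are formal theories of leading order, and EGK point out that the
modulation solution does not locate the leading solitary wave accurately.

Rigorous work on bores gives different information. Bona and Schonbek (1985)
proved existence and found the threshold for oscillations for the KdVB
equation. Brudvik-Lindner, Mitsotakis and Tzavaras (2022) proved existence for
the viscous Peregrine system. The length of the oscillatory zone was estimated
by Perthame and Ryzhik (2007) and by Bolbot, Mitsotakis and Tzavaras (2023).
Bounds for the extrema of the KdVB profile enter the stability theory of Chen,
Eun, Kang and Shen (2026) and Chen, Eun and Shen (2026).

The results closest to ours belong to the theory of separatrix crossing.
Bourland and Haberman (1990) determined the phase of a damped oscillator near a
separatrix by formally matching a sequence of solitary pulses to the averaged
solution. The mechanism by which such a sequence produces a Gamma function is
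familiar in that theory (see also Cary, Escande and Tennyson (1986)).
Neishtadt (2017) justified averaging for the slow variables. For the phase, the
best estimates known to us are those of Neishtadt and Okunev (2020), who treat
a wider class of systems than we do. For a perturbation of size $\eps$, they
control the phase with error $O(\eps/(E|\ln E|))$ as long as the energy distance
$E$ from the separatrix exceeds $C\eps$. They obtain the total phase change up
to the separatrix with error $O(\eps^{1/3}|\ln\eps|^{1/3})$. The first of these
estimates excludes the leading waves of a bore, and it allows an error of order
one in the positions of the waves that follow them.

In this paper we construct approximations of every order which are uniformly
valid on the whole line and which converge at fixed small viscosity. From the
same construction we obtain an explicit formula for all crest positions and for
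the total phase change, with error $O(\eps|\ln\eps|)$. Section 2 states the
results. Section 3 establishes the existence of the KBB bore, Section 4 derives
the exact modulation equations, and Section 5 proves convergence. The
comparison with the Whitham solution is made in Section 6.

\section{Structure of the steady bore: general description}

The KBB system for the depth $h$ and the velocity $u$ is
\begin{equation}\label{kbb}
h_t+(hu)_x+\tfrac14u_{xxx}=0,\qquad u_t+uu_x+h_x=\nu u_{xx},\qquad \nu>0 .
\end{equation}
A steady bore is a solution that depends only on $\xi=ct-x$, tends to
$(h_1,u_1)$ as $\xi\to-\infty$ and to $(h_2,u_2)$ as $\xi\to+\infty$, and has
derivatives that vanish at infinity. We take $h_2>h_1>0$ and impose the jump
conditions for a right-propagating bore (see EGK),
\begin{equation}\label{jump}
w\equiv c-u_1=h_2\sqrt{\frac2{h_1+h_2}},\qquad
y_c\equiv u_2-u_1=(h_2-h_1)\sqrt{\frac2{h_1+h_2}} .
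\end{equation}
Put $y=u-u_1$. One integration of (\ref{kbb}) gives
$\frac14y''=h(w-y)-h_1w$ and
\begin{equation}\label{depth}
h=h_1+wy-\tfrac12y^2-\nu y' .
\end{equation}
Hence
\begin{equation}\label{osc}
y''+\eps\gamma(y)y'+U'(y)=0,\qquad y(-\infty)=0,\quad y(+\infty)=y_c,
\end{equation}
where
\begin{equation}\label{kbbU}
\eps=4\nu,\qquad \gamma=w-y,\qquad U=-\tfrac12y^2\left[(2w-y)^2-4h_1\right].
\end{equation}

Most of our analysis uses only two properties of Eq.~(\ref{osc}). The first is
the following.

\medskip\noindent
(H1) There is $y_s>y_c>0$ such that $U(0)=U(y_s)=0$ and
$-U'=y(y_c-y)W(y)$, where $W$ and $\gamma$ are real analytic on $[0,y_s]$ and
$W>0$ there.
\medskip

\noindent
For the KBB system this holds with $W=2(3w-y_c-y)$ and $y_s=2(w-\sqrt{h_1})$.
We write
\[
\kappa^2=y_cW(0),\qquad k^2=y_cW(y_c),\qquad E_*=-U(y_c).
\]
For $0\le E<E_*$, let $a(E)<y_c<b(E)$ be the roots of $U=-E$ in $[0,y_s]$. Let
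$Y(\xi;E)$ be the solution of $Y''+U'(Y)=0$ with a crest $b(E)$ at $\xi=0$. It
is the solitary wave for $E=0$ and a periodic wave for $E>0$. Its wavelength
and its dissipation integral are
\begin{equation}\label{LM}
L(E)=2\int_a^b\frac{dy}{p},\qquad M(E)=2\int_a^b\gamma p\,dy,\qquad
p=\sqrt{-2(E+U(y))}.
\end{equation}
The second property, verified for the KBB system in Section 3, is

\medskip\noindent
(H2) $\gamma(y_c)>0$, and $M(E)>0$ for $0\le E<E_*$.
\medskip

\noindent
We put $M_0=M(0)$ and define $C_L$ by $L(E)=\kappa^{-1}\ln(C_L/E)+o(1)$ as
$E\to0$.

If $\phi$ counts wavelengths from the leading edge, the steady Whitham
equations are
\begin{equation}\label{whit}
\frac{d\xi}{d\phi}=L(E),\qquad \frac{dE}{d\phi}=\eps M(E).
\end{equation}
In the notation of EGK one has $\theta=-\xi$, $u=s_1-2\mu$, $p=4\sqrt{P(\mu)}$
and $E=8(s_4^{(2)}-s_4)$. Then (\ref{whit}) becomes their reduced equation
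\[
\frac{ds_4}{d\theta}=\frac{16\nu}{L}\int_{\lambda_2}^{\lambda_3}
(\mu-s_1/4)\sqrt{P(\mu)}\,d\mu .
\]
(The arXiv version of EGK has $8\nu$ here, because a factor $2$ is dropped in
the reduction.) Let $\cE(s)$, $s\ge0$, be the inverse function of
$S(E)=\int_0^EdE/M$, and let $\Lambda(s)=L(\cE(s))$. The modulated wave is
then given parametrically by
\begin{equation}\label{yW}
\xi=\Xi(\phi)\equiv-\xi_*+\int_0^\phi\Lambda(\eps\phi')\,d\phi',\qquad
y_W=Y\big((\phi-\phi_*)\Lambda(\eps\phi);\,\cE(\eps\phi)\big).
\end{equation}
Averaging leaves $\phi_*$ and $\xi_*$ free. We denote the crest positions of the
true bore by $X_0<X_1<\dots$ and fix the origin by $X_0=0$. As we shall prove,
the correct constants are
\begin{equation}\label{const}
\phi_*=\frac12,\qquad \xi_*=\frac1{2\kappa}\ln\frac{2\pi C_L}{\eps M_0}.
\end{equation}

The first result is preparatory and concerns the KBB system.

\medskip
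{\it Result 1 (existence).} For all $h_2>h_1>0$ and $\nu>0$ there is a bore
satisfying (\ref{jump}), unique up to translation. Its velocity is monotone for
$\nu\ge\nu_c$ and oscillates infinitely often for $\nu<\nu_c$, where
\begin{equation}\label{nuc}
\nu_c^2=\frac{(h_2-h_1)(h_2+2h_1)}{2h_1^2}.
\end{equation}

The other results hold for every equation (\ref{osc}) satisfying (H1) and (H2),
for $0<\eps\le\eps_1$. The number $\eps_1$ and all constants in the estimates
depend only on $U$ and $\gamma$.

\medskip
{\it Result 2 (convergent solution).} The solution that leaves $y=0$ towards
$y>0$ is a bore. Let $y^{(N)}$ be the profile obtained from the recurrence
(\ref{rec})--(\ref{arcs}) below when the series (\ref{series}), whose
coefficients are quadratures, is truncated after the term $\eps^N$. Then, with
$C$ independent of $N$,
\begin{equation}\label{R2}
\sup_{\xi\in\mathbb R}\Big(|y-y^{(N)}|+|\prt_\xi(y-y^{(N)})|\Big)
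\le(C\eps)^{N-1},\qquad N=2,3,\dots
\end{equation}

{\it Result 3 (crest positions).} With the constants (\ref{const}) and
$n_\eps=\min(n+1,1/\eps)$, we have for all $n\ge0$
\begin{equation}\label{R3}
X_n=\Xi(n+\tfrac12)+\frac{G(n+\frac12)}{\kappa}
-\frac{\gamma(0)}{24\kappa^2}\,\eps\ln^2n_\eps+O(\eps|\ln\eps|+n\eps^2),
\end{equation}
where
\begin{equation}\label{G}
G(\phi)=\phi\ln\phi-\phi+\tfrac12\ln2\pi-\ln\Gamma(\phi+\tfrac12).
\end{equation}
Let $k_\eps^2=k^2-\eps^2\gamma(y_c)^2/4$. The phase of the linear tail,
$X_\infty=\lim_{n\to\infty}(X_n-2\pi n/k_\eps)$, exists and equals
\begin{equation}\label{tail}
X_\infty=\frac1\eps\int_0^\infty\Big(\Lambda(s)-\frac{2\pi}k\Big)ds-\xi_*
+\frac\pi k-\frac{\gamma(0)}{24\kappa^2}\,\eps\ln^2\eps+O(\eps|\ln\eps|).
\end{equation}

The function $G$ is independent of the model and of the viscosity. It satisfies
$G(\frac12)=\frac12(\ln\pi-1)$, and $G(\phi)\sim1/(24\phi)$ for large $\phi$.

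\medskip
{\it Result 4 (accuracy of the Whitham solution).} With the constants
(\ref{const}),
\begin{equation}\label{R4a}
|y-y_W|\le C\left(\phi^{-1}+\eps\ln^2\eps\right)\qquad\text{at }
\xi=\Xi(\phi),\quad \phi\ge\tfrac12 .
\end{equation}
No choice of $\phi_*$ and $\xi_*$, even one depending on $\eps$, brings three
consecutive Whitham crests (the points where $\phi-\phi_*$ is an integer) within
$o(1)$ of $X_0,X_1,X_2$. A uniform approximation is obtained instead by joining
half a solitary wave to complete periods of the inviscid waves. Put
$\hat X_n=\sum_{i=1}^n\Lambda(i\eps)$ and
\begin{equation}\label{hat}
\hat y=Y(\xi;0)\quad(\xi\le0),\qquad
\hat y=Y\big(\xi-\hat X_{n-1};\cE(n\eps)\big)\quad(\hat X_{n-1}<\xi\le\hat X_n).
\end{equation}
Then $\sup_{\mathbb R}|y-\hat y|\le C\eps\ln^2\eps$. If $\gamma(0)\ne0$, as for
the KBB system, this order is exact.

\medskip
By (\ref{depth}), the upper bounds for the error in $y$ also hold for the depth.

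\section{Travelling wave solution of the KBB system: arbitrary viscosity}

Here we prove Result 1 and property (H2). If $w>2\sqrt{h_1}$, the friction
coefficient $\gamma=w-y$ is negative near the crest of the solitary wave, so the
energy of the particle need not decrease monotonically. We therefore compare the
two sides of the well, in the manner of Filippov (1952). The argument is a
classical one for Li\'enard equations; those with a cubic force and linear
friction were studied in general by Dumortier and Rousseau (1990).

From (\ref{kbbU}) we have $U(2w-y)=U(y)+8h_1w(w-y)$. Since $a<y_c<w$, it follows
that $2w-a>a$ and $U(2w-a)>U(a)$. But $U\le U(a)$ on $[a,b]$, so $2w-a>b$.
Therefore
\begin{equation}\label{J}
J\equiv\int_a^b\gamma\,dy=(b-a)\Big(w-\frac{a+b}2\Big)>0 .
\end{equation}
We regard $J$ as a function of the height $V=U+E_*$ of the points $a,b$ above
the bottom of the well, with $J(0)=0$. Integration by parts gives
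\[
M(E)=2\int_0^{E_*-E}\frac{J(V)\,dV}{\sqrt{2(E_*-E-V)}}>0 .
\]
Since $\gamma(y_c)=w-y_c>0$, this proves (H2).

Consider a solution that starts from rest at $z\in(0,y_s)$, $z\ne y_c$, or that
leaves the saddle $z=0$ towards $y>0$. It moves towards $y_c$ and cannot stop on
the way, because at a zero of $y'$ the acceleration points towards $y_c$. So it
either tends monotonically to $y_c$ or crosses $y_c$ with nonzero speed. In the
second case let $p_-(V)$ and $p_+(V)$ be its speeds at the height $V$ before and
after the crossing. Equation (\ref{osc}) gives
$dp_\mp/dV=-1/p_\mp\pm\eps\gamma\,|dy/dV|$. Hence $Z=p_--p_+-\eps J$ satisfies
\[
\frac{dZ}{dV}=\frac{Z+\eps J}{p_-p_+},\qquad Z(0)=0 .
\]
It follows that $Z\ge0$, that is $p_+\le p_--\eps J$, as long as both speeds are
positive. Since $p_-$ vanishes at the height of $z$, the solution comes to rest
at a strictly lower height.

This excludes periodic orbits in $0<y<y_s$. It also shows that the branch $y>0$
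of the unstable manifold of the saddle stays, for large $\xi$, in a compact
subinterval of $(0,y_s)$. On it $y'$ is bounded, because $y$ is bounded and
$y'+\eps\int^y\gamma$ has the bounded derivative $-U'$. By the
Poincar\'e-Bendixson theorem its limit set contains $(y_c,0)$. This point is
asymptotically stable, so the branch is a bore. The other branch decreases for
ever, since $U'>0$ for $y<0$. This proves existence and uniqueness.

The point $(y_c,0)$ is a focus exactly when $\eps\gamma(y_c)<2k$, which by
(\ref{jump}) means $\nu<\nu_c$. The bore then oscillates infinitely often.
Suppose instead that $\eps\gamma(y_c)\ge2k$. For $0\le y<y_c$ we have
$\gamma>\gamma(y_c)$, and $yW<k^2$ because $yW$ is increasing. On the line
$y'=k(y_c-y)$ we thus have
\[
\big[y'-k(y_c-y)\big]'=(y_c-y)\left(yW+k^2-\eps\gamma k\right)<0 .
\]
The bore therefore remains in the triangle $y>0$, $0<y'<k(y_c-y)$, and is
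monotone.

\section{Exact modulation equations}

From now on we assume only (H1) and (H2). The letters $C$ and $\beta$ denote
positive constants depending only on $U$ and $\gamma$, and $f\asymp g$ means
$C^{-1}g\le f\le Cg$. We write
\[
V(z)=U(z)+E_*\asymp(z-y_c)^2,\qquad \ell=1+\ln(E_*/E),\qquad
\alpha=\gamma(0)/\kappa .
\]
At a turning point $z$ it is understood that $E=-U(z)$.

We use the following classical property of period integrals (see, e.g., Han and
Yu (2012)). For analytic $f$, the integral $2\int_a^bf\,dy/p$ is analytic on
$0<E\le E_*$. Near $E=0$ it equals $-f_1(E)\ln E+f_2(E)$, where $f_1,f_2$ are
analytic and $f_1(0)=f(0)/\kappa$. Since $M'=-2\int_a^b\gamma\,dy/p$, we get
\begin{equation}\label{LMexp}
\begin{gathered}
L=\frac1\kappa\ln\frac{C_L}E+O(E\ell),\qquad L'=-\frac1{\kappa E}+O(\ell),\qquad
L''=\frac1{\kappa E^2}+O(E^{-1}),\\
M'=\alpha\ln E+O(1),\qquad M''=\frac\alpha E+O(\ell),\qquad M\asymp E_*-E .
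\end{gathered}
\end{equation}
The last relation uses (H2) and $M'(E_*)=-2\pi\gamma(y_c)/k$.

\medskip
{\it A single arc.} We first solve (\ref{osc}) between a turning point
$z\in[0,y_s]$ and the level $y_c$. Put $y_\sigma=z+\sigma(y_c-z)$ for
$0<\sigma\le1$, and
\begin{equation}\label{Q}
Q(\sigma,z)^2=2\int_0^\sigma(1-v)\,y_vW(y_v)\,dv\asymp\sigma(z+\sigma).
\end{equation}
Then $2[U(z)-U(y_\sigma)]=(y_c-z)^2Q^2$, and $Q$ increases with $\sigma$. The
function $y=y_{\sigma(\xi)}$ solves the differential equation (\ref{osc}) if
$\sigma''+\eps\gamma\sigma'=QQ_\sigma$. With $\sigma'=Qr$, this holds provided
that
\begin{equation}\label{r}
r^2=1-2\eps\cK r,\qquad
(\cK f)(\sigma)=\frac1{Q(\sigma,z)^2}\int_0^\sigma\gamma(y_v)Q(v,z)f(v)\,dv .
\end{equation}
A solution $r(\sigma,z,\eps)$ close to $1$ describes the arc that starts from
rest at $z$, or leaves the saddle if $z=0$. The reflection $\xi\to-\xi$ changes
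the sign of $\eps$. Hence $r(\sigma,z,-\eps)$ describes the arc that starts at
$y_c$ and comes to rest at $z$.

The key point is that $\cK$ stays bounded in both the soliton limit $z\to0$ and
the harmonic limit $z\to y_c$. Indeed, on bounded continuous functions on
$(0,1]$,
\[
\|\cK\|\le\max|\gamma|\,\sup_\sigma(\sigma/Q)\le C .
\]
The bound extends to complex $z$ in the discs $|z-z'|\le\delta z'$,
$0<z'\le y_s$, with a small fixed $\delta$. In such a disc
$|y_v(z)-y_v(z')|\le\delta y_v(z')$, so that
$Q(\sigma,z)/Q(\sigma,z')=1+O(\delta)$ uniformly in $\sigma$.

Let $K_0$ be a common bound for $\|\cK\|$, and put $\eps_0=1/(6K_0)$. For
complex $|\eps|\le\eps_0$ and $\|r-1\|\le\frac12$ we have
$\|2\eps\cK r\|\le\frac12$. Thus $r\mapsto\sqrt{1-2\eps\cK r}$ maps this ball
into itself, with Lipschitz constant at most $\sqrt2/6$. Its fixed point is
holomorphic in $\eps$, and in $z$ on the discs. It is given by
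\begin{equation}\label{series}
r=\sum_{i=0}^\infty r_i\eps^i,\qquad r_0=1,\qquad
r_i=-\cK r_{i-1}-\frac12\sum_{l=1}^{i-1}r_lr_{i-l},
\end{equation}
and Cauchy's inequalities give $|r_i|\le\frac12\eps_0^{-i}$ for $i\ge1$. By
dominated convergence each $r_i(\sigma,z)$, and hence $r$, is continuous in $z$
at $z=0$ as well. Let $r^{(N)}$ be the sum up to $i=N$, and $r^{(\infty)}=r$.
For $|\eps|\le\eps_0/2$,
\begin{equation}\label{eta}
|r^{(N)}-1|\le\tfrac12,\qquad |r-r^{(N)}|\le\eta\equiv(|\eps|/\eps_0)^{N+1}.
\end{equation}

The distance in $\xi$ between $y_\sigma$ and $y_c$ along the arc is
\begin{equation}\label{T}
T(\sigma,z,\eps)=\int_\sigma^1\frac{dv}{Q(v,z)\,r(v,z,\eps)},
\end{equation}
and we write $T(z,\eps)=T(0,z,\eps)$. By (\ref{Q}), for $0<z<y_s$,
\begin{equation}\label{Test}
T(z,\eps)\asymp1+|\ln z|\le C\ell,\qquad
|\prt_zT(\sigma,z,\eps)|\le C(1+|\eps|\ell)/z .
\end{equation}
To obtain the second bound for $\eps=0$, integrate
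$|\prt_zQ^{-1}|\le C\sigma Q^{-3}\le C\sigma^{-1/2}(z+\sigma)^{-3/2}$. For
$\eps\neq0$, apply Cauchy's inequality in $z$ to
$T(\sigma,z,\eps)-T(\sigma,z,0)=O(|\eps|\ell)$.

The kinetic energy at $y_c$ is $V(z)R(z,\eps)$, where $R=r(1,z,\eps)^2$. By
(\ref{series}),
\begin{equation}\label{VR}
VR=V-\eps D(z)-\eps^2D_1(z)+O(|\eps|^3V),\qquad D,\,D_1=O(V).
\end{equation}
Here $D$ equals $A(E)=\int_a^{y_c}\gamma p\,dy$ at a trough and
$B(E)=\int_{y_c}^b\gamma p\,dy$ at a crest. On either side
$dD/dE=-\int_0^1\gamma\,d\sigma/Q$. Consequently
\begin{equation}\label{AB}
2(A+B)=M,\qquad A'=O(\ell),\qquad B'=O(1).
\end{equation}

\medskip
{\it The recurrence.} Two arcs join smoothly at $y_c$ when their speeds agree
there. The successive extrema $z_j$ therefore satisfy
\begin{equation}\label{rec}
V(z_{j+1})R(z_{j+1},-\eps)=V(z_j)R(z_j,\eps),\qquad z_0=0,
\end{equation}
with crests $z_{2n+1}\in(y_c,y_s)$ and troughs $z_{2n+2}\in(0,y_c)$. The
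crossing of $y_c$ between $z_j$ and $z_{j+1}$ occurs at $\xi_j$, where
\begin{equation}\label{cross}
\xi_0=-T(z_1,-\eps),\qquad \xi_j=\xi_{j-1}+T(z_j,-\eps)+T(z_j,\eps).
\end{equation}
The two arcs adjacent to $z_j$ are
\begin{equation}\label{arcs}
y=z_j+\sigma(y_c-z_j),\qquad
\xi=\xi_{j-1}+T(\sigma,z_j,-\eps)\quad\text{or}\quad
\xi=\xi_j-T(\sigma,z_j,\eps).
\end{equation}
For $j=0$ only the second arc is present. Equations (\ref{rec})--(\ref{arcs})
are the exact counterpart of (\ref{whit}) and (\ref{yW}). We define $y^{(N)}$ by
the same equations, with $r$ replaced by $r^{(N)}$ in $R$ and $T$. Any root of
(\ref{rec}) in the stated interval may be taken.

\medskip
{\it Solvability and first estimates.} Let $\eps>0$ be small and
$1\le N\le\infty$. Put $E_j=-U(z_j)$ and $V_j=E_*-E_j$. The following argument
uses only $VR=V-\eps D+O(\eps^2V)$, so it is uniform in $N$.

The right-hand side of (\ref{rec}) is positive and equals
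$E_*-E_j-\eps D(z_j)+O(\eps^2)$. The left-hand side vanishes for $z_{j+1}=y_c$.
At the other end $\bar z\in\{0,y_s\}$ of the allowed interval it equals
$E_*+\eps D(\bar z)+O(\eps^2)$, which exceeds the right-hand side. This is
evident if $E_j\ge\sqrt\eps$. Otherwise it follows from
$D(\bar z)+D(z_j)=M_0/2+o(1)$. Hence a root exists.

For any root, $V_{j+1}=V_j(1+O(\eps))$. By (\ref{AB}), the functions $A$, $B$
and $M$ then change by $O(\eps|\ln\eps|V_j)$ over the step. Since
$M(E_j)\asymp V_j$, Eq.~(\ref{rec}) yields
\[
E_{j+1}-E_j=\tfrac12\eps M(E_j)\big(1+O(\eps|\ln\eps|)\big).
\]
Dividing by $M$ and summing, we find
\begin{equation}\label{rough}
S(E_j)=\tfrac12j\eps\big(1+O(\eps|\ln\eps|)\big).
\end{equation}
Now $S$ is asymptotically linear at $0$ and grows logarithmically at $E_*$. So
for $j\ge1$
\begin{equation}\label{apr}
E_j\asymp\min(1,j\eps),\qquad |z_j-y_c|\le Ce^{-\beta j\eps},\qquad
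\ell(E_j)\asymp\ell_j\equiv1+\max(0,-\ln j\eps).
\end{equation}
Moreover $z_j^2\asymp E_j$ at troughs and $z_j\asymp1$ at crests. We shall often
use
\begin{equation}\label{sums}
\sum_{j=1}^n\eps\ell_j^2\le C(1+n\eps),\qquad
\sum_{j=1}^\infty\eps\ell_je^{-\beta j\eps}\le C .
\end{equation}

The lengths of the arcs are bounded below, so they form a $C^1$ function on the
whole line. For $N=\infty$ this function solves (\ref{osc}), and it is the
branch $y>0$ of the unstable manifold. On the arcs adjacent to $z_j$,
\begin{equation}\label{slope}
|y'|+|y''|\le Ce^{-\beta j\eps}.
\end{equation}
On the arc $j=0$ we have $\sigma'\asymp\sigma$, so $y'$ and $y''$ decay
exponentially as $\xi\to-\infty$, uniformly in $\eps$.

\section{Convergence of the viscosity expansion}

To complete the proof of Result 2 we must control the accumulation of errors
over infinitely many waves. Mark the quantities of order $N\ge2$ by a tilde.
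Using the exact function $R$, put
\[
\Phi_\pm(z)=\ln V(z)+\ln R(z,\pm\eps).
\]
By (\ref{rec}) and (\ref{eta}),
\begin{equation}\label{Phi}
\Phi_-(z_{j+1})=\Phi_+(z_j),\qquad
\Phi_-(\tilde z_{j+1})=\Phi_+(\tilde z_j)+O(\eta).
\end{equation}

We have $\ln R(z,\pm\eps)=\mp\eps D/V+O(\eps^2)$. The remainder is holomorphic
on the discs of Section 4, so its derivative is $O(\eps^2/z)$. The function
$D/V=-2r_1(1,z)$ is analytic for $z>0$. By (\ref{AB}) and $dE/dz=O(z)$, its
derivative is $O(z\ell)$. Between $z_j$ and $\tilde z_j$, $j\ge1$, we have
$z^2\ge\eps/C$ by (\ref{apr}), and therefore $\prt_z\ln R=O(\eps z\ell_j)$. On
the other hand $|V'/V|\asymp z/|z-y_c|$. On that interval we thus obtain
\begin{equation}\label{dPhi}
\Phi_\pm'=\frac{V'}{V}\Big(1+O\big(\eps\ell_je^{-\beta j\eps}\big)\Big).
\end{equation}

Let $\Delta_j=|\Phi_-(\tilde z_j)-\Phi_-(z_j)|$. Since $\tilde z_0=z_0$, we have
$\Delta_1\le C\eta$. Equations (\ref{Phi}), (\ref{dPhi}) and Cauchy's mean value
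theorem give
\[
\Delta_{j+1}\le\big(1+C\eps\ell_je^{-\beta j\eps}\big)\Delta_j+C\eta .
\]
By (\ref{sums}) the product of all the factors is bounded, so
$\Delta_j\le Cj\eta$. Using (\ref{dPhi}) and (\ref{apr}) once more, we find
\begin{equation}\label{dz}
\frac{|\tilde z_j-z_j|}{z_j}\le\frac{Cj\eta\,e^{-\beta j\eps}}{\min(1,j\eps)}
\le C\,\frac\eta\eps\,(1+j\eps)e^{-\beta j\eps}.
\end{equation}
By (\ref{eta}) and (\ref{Test}),
\[
|\tilde T(\sigma,\tilde z_j,\pm\eps)-T(\sigma,z_j,\pm\eps)|
\le C\eta\ell_j+C|\tilde z_j-z_j|/z_j .
\]

Now compare points with the same $\sigma$ on corresponding arcs of index
$j\ge1$. Summing the last inequality in (\ref{cross}), we see that their
positions satisfy
\begin{equation}\label{dxi}
|\tilde\xi-\xi|\le C\eta(\eps^{-2}+j).
\end{equation}
Their values of $y$ and of $y'=(y_c-z)Qr$ differ by at most $C\eta/\eps$. This
follows from (\ref{eta}), (\ref{dz}) and the Cauchy bound $|\prt_z(Qr)|\le C/z$.

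It remains to move the exact solution from $\xi$ to $\tilde\xi$. Since
$\eta\le C\eps^3$, the right-hand side of (\ref{dxi}) is at most $C\eps(1+j)$.
The interval between $\xi$ and $\tilde\xi$ therefore meets only exact arcs of
index at least $j/2-1$. By (\ref{slope}), the changes of $y$ and $y'$ across it
are at most
\[
C\eta(\eps^{-2}+j)e^{-\beta j\eps/2}\le C\eta\eps^{-2}.
\]
On the arc $j=0$ we have $|\tilde\xi-\xi|\le C\eta(\eps^{-2}+|\xi|)$, and the
exponential decay gives the same bound. The left-hand side of (\ref{R2}) is thus
at most $C\eta\eps^{-2}=C\eps_0^{-2}(\eps/\eps_0)^{N-1}$. This proves Result 2.

\section{Comparison with the steady solution of the Whitham equations}

{\it Trough levels.} We first show that the exact recurrence is, to high
accuracy, the trapezoidal rule for (\ref{whit}). By (\ref{VR}) and (\ref{rec}),
\begin{equation}\label{step}
E_{j+1}-E_j=\eps[D(z_j)+D(z_{j+1})]+\eps^2[D_1(z_j)-D_1(z_{j+1})]+O(\eps^3V_j).
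\end{equation}
Subtracting two consecutive equations and using (\ref{AB}), we get
$E_{j+1}-2E_j+E_{j-1}=O(\eps^2\ell_jV_j)$.

The functions $B'(E)$ and $\tau(E)\equiv T(b(E),0)$ are analytic functions of
$b\in[y_c,y_s]$. Hence $B''$ and $\tau'$ are $O(V^{-1/2})$, and
$\tau''=O(V^{-3/2})$. Taylor's formula gives
\begin{equation}\label{second}
\begin{split}
B(E_{j+1})-2B(E_j)+B(E_{j-1})&=O(\eps^2\ell_jV_j),\\
\tau(E_{j+1})-2\tau(E_j)+\tau(E_{j-1})&=O(\eps^2\ell_j).
\end{split}
\end{equation}
Add the equations (\ref{step}) for $j=2n$ and $j=2n+1$, and use (\ref{second}).
With $q_n=D_1(z_{2n})$ and $\bar M_n=\frac12[M(E_{2n})+M(E_{2n+2})]$, the result
is
\begin{equation}\label{trap}
E_{2n+2}-E_{2n}=\eps\bar M_n+\eps^2(q_n-q_{n+1})+O(\eps^3\ell_{2n+1}V_{2n}).
\end{equation}

Put $s_n=S(E_{2n})$. On $[E_{2n},E_{2n+2}]$ we have
$M=\bar M_n(1+O(\eps\ell_{2n+1}))$. Expanding $1/M$ about $1/\bar M_n$ and
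integrating, we obtain
\begin{equation}\label{ds}
s_{n+1}-s_n=\eps+I_n+\eps^2\,\frac{q_n-q_{n+1}}{\bar M_n}+O(\eps^3\ell_{2n+1}^2),
\end{equation}
where
\[
I_n=\frac1{\bar M_n^2}\int_{E_{2n}}^{E_{2n+2}}(\bar M_n-M)\,dE
=\frac1{2\bar M_n^2}\int_{E_{2n}}^{E_{2n+2}}(E-E_{2n})(E_{2n+2}-E)M''\,dE .
\]
By (\ref{LMexp}), $I_0=O(\eps^2)$. For $n\ge1$ we have
$I_n=\frac1{12}\eps^3\bar M_nM''(E)(1+O(\eps))$ at some point $E$ of the
interval. If $n\le1/\eps$, then (\ref{LMexp}) and (\ref{rough}) give
$\bar M_n/E=(n\eps)^{-1}\big(1+O(n^{-1}+n\eps\ell_{2n+1})\big)$, so that
\[
I_n=\frac{\alpha\eps^2}{12n}+O\big(\eps^2n^{-2}+\eps^3\ell_{2n+1}\big).
\]
This also holds for $n>1/\eps$, when both sides are $O(\eps^3)$.

Since $q_n=O(\bar M_n)$ and $\bar M_n/\bar M_{n-1}=1+O(\eps\ell_{2n-1})$,
summation by parts shows that $\sum_{i<n}(q_i-q_{i+1})/\bar M_i=O(1+n\eps)$.
Summing (\ref{ds}) from $s_0=0$, we arrive at
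\begin{equation}\label{sn}
s_n=n\eps+\frac\alpha{12}\,\eps^2\ln n+O\big(\eps^2(1+n\eps)\big),\qquad n\ge1 .
\end{equation}
In particular $s_n=n\eps(1+O(\eps))$ for all $n\ge1$.

\medskip
{\it Crest positions.} The distance between consecutive crests is
\begin{equation}\label{dX}
X_n-X_{n-1}=T(z_{2n-1},\eps)+T(z_{2n},-\eps)+T(z_{2n},\eps)+T(z_{2n+1},-\eps).
\end{equation}
Write $T(z,\eps)=T(z,0)+\eps T_1(z)+O(\eps^2\ell)$. The terms with $T_1$ at the
trough cancel, and (\ref{second}) gives
\[
X_n-X_{n-1}=L(E_{2n})+\eps[T_1(z_{2n-1})-T_1(z_{2n+1})]+O(\eps^2\ell_{2n}).
\]
The bracket telescopes, and $T_1$ is bounded at crests. Hence
\begin{equation}\label{Xsum}
X_n=\sum_{i=1}^n\Lambda(s_i)+O\big(\eps(1+n\eps)\big).
\end{equation}

To evaluate the sum, write
$\Lambda(s)=\kappa^{-1}\ln(C_L/M_0s)+\Lambda_r(s)$. For $E=\cE(s)$ and bounded
$s$, Eqs.~(\ref{LMexp}) give
\[
M=M_0+\alpha E\ln E+O(E),\qquad
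s=\frac E{M_0}-\frac{\alpha E^2\ln E}{2M_0^2}+O(E^2),
\]
and so $M/E=s^{-1}+\frac12\alpha\ln s+O(1)$. Substitute this into $\Lambda'=L'M$
and $\Lambda''=L''M^2+L'M'M$. The terms $s^{-1}\ln s$ in $\Lambda''$ cancel, and
we obtain
\begin{equation}\label{Lr}
\Lambda_r(0)=0,\qquad \Lambda_r'=O(1+|\ln s|),\qquad
|\Lambda_r''|\le\frac C{s(1+s)} .
\end{equation}
These bounds hold for large $s$ too, because $\Lambda'$ and $\Lambda''$ decay
exponentially.

By (\ref{sn}) and (\ref{Lr}), for $i\le1/\eps$,
\[
\Lambda(s_i)-\Lambda(i\eps)=-\frac{\alpha\eps}{12\kappa}\,\frac{\ln i}{i}
+O\Big(\frac\eps i+\eps^2|\ln\eps|\,\ell_i\Big).
\]
The differences with $i>1/\eps$ sum to $O(\eps|\ln\eps|)$, by the decay of
$\Lambda'$. Therefore
\begin{equation}\label{XXhat}
X_n=\hat X_n-\frac{\gamma(0)}{24\kappa^2}\,\eps\ln^2n_\eps
+O(\eps|\ln\eps|+n\eps^2).
\end{equation}

Next put $\phi=n+\frac12$. The midpoint rule and (\ref{Lr}) give, uniformly
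in $n$,
\[
\sum_{i=1}^n\Lambda_r(i\eps)=\int_0^\phi\Lambda_r(\eps\phi')\,d\phi'
+O(\eps|\ln\eps|).
\]
For the logarithmic part of $\Lambda$, the sum minus the integral is exactly
\[
\frac1\kappa\Big(-\frac12\ln\frac{C_L}{\eps M_0}+\phi\ln\phi-\phi-\ln n!\Big)
=-\xi_*+\frac{G(\phi)}\kappa .
\]
Thus $\hat X_n=\Xi(\phi)+G(\phi)/\kappa+O(\eps|\ln\eps|)$. Together with
(\ref{XXhat}) this proves (\ref{R3}).

For $z=y_c$ the equation for $\sigma$ is the linearization of (\ref{osc}), so
$T(y_c,\eps)+T(y_c,-\eps)=\pi/k_\eps$. By (\ref{Test}), (\ref{apr}) and
(\ref{dX}),
\[
X_n-X_{n-1}=2\pi/k_\eps+O(e^{-\beta n\eps}),\qquad n\ge1/\eps .
\]
Hence $X_\infty$ exists. Take $n_1=\lceil C_1|\ln\eps|/\eps\rceil$ with a
sufficiently large constant $C_1$. Then
$X_\infty=X_{n_1}-2\pi n_1/k_\eps+O(\eps)$. Inserting (\ref{R3}) with $n=n_1$,
and using $k_\eps=k+O(\eps^2)$ and $G(n_1+\frac12)=O(\eps)$, we obtain
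(\ref{tail}). This completes the proof of Result 3.

\medskip
{\it The profile.} Along $E=\cE(s)$ we have $da/ds=M/|U'(a)|$ and
$|db/ds|=M/U'(b)$. Both $d\ln a/ds$ and $|d\ln b/ds|$ are therefore at most
$C\sqrt{E_*-E}/E\le C/s$. We compare arcs at equal $\sigma$, as in Section 5,
and use (\ref{Test}) with $\eps=0$ and the boundedness of $Y'$. For
$|\xi|\le2\Lambda(s)$ this gives
\begin{equation}\label{lip}
|Y(\xi;\cE(s))-Y(\xi;\cE(s'))|+|\Lambda(s)-\Lambda(s')|\le C|\ln(s/s')| .
\end{equation}

Compare in the same way the four arcs of $y$ on $[X_{n-1},X_n]$ with those of
$Y(\xi-X_{n-1};E_{2n})$. The troughs have the same height, the crest heights
differ by $O(\eps)$, and the distances $T$ differ by $O(\eps|\ln\eps|)$. With
(\ref{sn}) and (\ref{lip}) we conclude that
\begin{equation}\label{local}
y(\xi)=Y\big(\xi-X_{n-1};\cE(n\eps)\big)+O(\eps|\ln\eps|),\qquad
X_{n-1}\le\xi\le X_n .
\end{equation}
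Likewise $y=Y(\xi;0)+O(\eps)$ for $\xi\le0$. Indeed, there $z_1=y_s+O(\eps)$,
corresponding positions differ by $O(\eps(1+|\xi|))$, and the slope decays
exponentially.

For $n\le n_1$, Eq.~(\ref{XXhat}) gives $X_n-\hat X_n=O(\eps\ln^2\eps)$. Since
$y$ and $Y$ have bounded slopes, $|y-\hat y|\le C\eps\ln^2\eps$ for
$\xi\le\hat X_{n_1}$. Further back, $y$, $\hat y$ and $y_W$ all equal
$y_c+O(\eps)$. This proves the upper bound for $\hat y$. For the lower bound
take $n=\lfloor1/\eps\rfloor$. The maximal slope of $Y(\cdot\,;\cE(n\eps))$ is
then bounded away from zero, while
$|X_{n-1}-\hat X_{n-1}|\asymp\eps\ln^2\eps$ if $\gamma(0)\neq0$. By
(\ref{local}), the error on this wave is at least $C^{-1}\eps\ln^2\eps$.

To prove (\ref{R4a}), let $|\phi-n|\le\frac12$ with $1\le n\le n_1$. By
periodicity, the first argument of $Y$ in (\ref{yW}) may be replaced by
$(\phi-n+\frac12)\Lambda(\eps\phi)$. By (\ref{lip}) and (\ref{R3}), this equals
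\[
\Xi(\phi)-\Xi(n-\tfrac12)+O(n^{-1})=\xi-X_{n-1}+O(n^{-1}+\eps\ln^2\eps).
\]
Replacing $\cE(\eps\phi)$ by $\cE(n\eps)$ costs another $O(n^{-1})$. Now
(\ref{local}) gives (\ref{R4a}).

Finally, for fixed $n$, Eq.~(\ref{Xsum}) gives the spacing
\begin{equation}\label{spacing}
X_n-X_{n-1}=\frac1\kappa\ln\frac{C_L}{n\eps M_0}+o(1).
\end{equation}
Suppose that Whitham crests at $\phi=\psi,\psi+1,\psi+2$, with $\psi\ge0$,
reproduced the spacings for $n=1,2$ as $\eps\to0$. Then $\psi$ would stay
bounded, and we may pass to a limit point of $\psi$. By (\ref{yW}) and
(\ref{Lr}), the Whitham spacings are given by (\ref{spacing}) with $n$ replaced
by $g(\psi)$ and $g(\psi+1)$, where
\[
g(\psi)=\exp\int_0^1\ln(\psi+v)\,dv .
\]
We would need $g(\psi)=1$ and $g(\psi+1)=2$. But $g$ is the geometric mean of a
non-constant function, so superadditivity of the geometric mean gives
$g(\psi+1)>g(\psi)+1$. This contradiction completes the proof of Result 4.

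\medskip
{\it Explicit constants.} For the KBB system put $F=w/\sqrt{h_1}$, so that
$\kappa^2=4h_1(F^2-1)$. Let $a_1<a<b<b_1$ be the roots of the quartic $p^2$.
Then
\[
L=\frac{4\mathrm K(m)}{\sqrt{(b_1-a)(b-a_1)}},\qquad
1-m=\frac{(a-a_1)(b_1-b)}{(b_1-a)(b-a_1)},
\]
where $\mathrm K$ is the complete elliptic integral of the first kind. As
$E\to0$ we have $a\sim-a_1\sim\sqrt{2E}/\kappa$, $bb_1\to\kappa^2$,
$b_1-b\to4\sqrt{h_1}$ and $\mathrm K=\frac12\ln\frac{16}{1-m}+o(1)$. This
determines $C_L$. The substitution $2w-y=2\sqrt{h_1}\cosh v$ in (\ref{LM})
determines $M_0$. We find
\begin{equation}\label{explicit}
C_L=\frac{2\kappa^6}{h_1},\qquad
M_0=4h_1^2\Big[(2F^2+1)\operatorname{arccosh}F-3F\sqrt{F^2-1}\Big].
\end{equation}
The leading crest thus lies at the distance
\[
\xi_*=\frac1{2\kappa}\ln\frac{\pi\kappa^6}{\nu h_1M_0}
\]
behind the edge of the Whitham zone. For the end states $h_1=1$, $h_2=4$ used by
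EGK one has $F^2=32/5$ and $\nu_c=3$. Since $F>2$, the friction coefficient
changes sign in that example, which (H2) allows.

For the KdVB equation $u_t+uu_x+u_{xxx}=\nu u_{xx}$, the hypotheses hold with
$\eps=\nu$, $\gamma=1$ and $W=\frac12$. Here $\kappa^2=(u_2-u_1)/2$,
$C_L=288\kappa^6$ and $M_0=24\kappa^5/5$, so the spacing (\ref{spacing}) is
$\kappa^{-1}\ln(60\kappa/n\nu)+o(1)$. A bore of the viscous Peregrine system,
with dispersion coefficient $\delta_P$ and speed $c>1$, satisfies
\[
\delta_Pc\,y''+\nu y'=\frac{y\,[(c-y/2)(c-y)-1]}{c-y}.
\]
The quadratic in brackets has one simple root $y_c$ in $(0,c)$, the potential
tends to $+\infty$ as $y\to c$, and $\gamma$ is a positive constant. Results
2--4 therefore apply to this system too.

\section{Conclusions}

The steady KBB bore of any strength has been constructed, for small viscosity,
as the uniform limit of profiles built from quadratures and a scalar recurrence.
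The error decreases geometrically with the order of truncation. The construction
rests on the boundedness of the operator in (\ref{r}) at both edges of the bore,
and it does not use integrability.

The Whitham solution of EGK, with the constants (\ref{const}), is correct in
both amplitude and phase once many waves have passed. It is not uniformly valid
at the front, where the crests are displaced by $G(n+\frac12)/\kappa$ however
small the viscosity is. The profile (\ref{hat}) removes this defect, and its
error is of exact order $\nu\ln^2\nu$.

We have not computed the threshold $\eps_1$, and we do not claim convergence in
the whole oscillatory range $\nu<\nu_c$. All the results concern the steady
bore. Its formation from initial data is a separate question, which for the KBB
system is complicated by the short-wave instability of the constant states.

\subsection*{References}

\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
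\small
\item Avilov, V.V., Krichever, I.M. and Novikov, S.P. (1987) Dokl. Akad. Nauk
SSSR {\bf 295}, 345.
\item Benjamin, T.B. and Lighthill, M.J. (1954) Proc. Roy. Soc. A {\bf 224}, 448.
\item Bolbot, D., Mitsotakis, D. and Tzavaras, A.E. (2023) arXiv:2301.00197.
\item Bona, J.L. and Schonbek, M.E. (1985) Proc. Roy. Soc. Edinburgh A
{\bf 101}, 207.
\item Bourland, F.J. and Haberman, R. (1990) SIAM J. Appl. Math. {\bf 50}, 1716.
\item Brudvik-Lindner, L., Mitsotakis, D. and Tzavaras, A.E. (2022)
arXiv:2209.10129.
\item Calazans de Brito, L.F. and Kamchatnov, A.M. (2023) arXiv:2308.09353.
\item Cary, J.R., Escande, D.F. and Tennyson, J.L. (1986) Phys. Rev. A
{\bf 34}, 4256.
\item Chen, G., Eun, N., Kang, M.-J. and Shen, Y. (2026) arXiv:2602.22652.
\item Chen, G., Eun, N. and Shen, Y. (2026) arXiv:2612.26440.
\item Dumortier, F. and Rousseau, C. (1990) Nonlinearity {\bf 3}, 1015.
\item El, G.A., Grimshaw, R.H.J. and Kamchatnov, A.M. (2005) Chaos {\bf 15},
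037102; arXiv:nlin/0412061.
\item Filippov, A.F. (1952) Mat. Sbornik {\bf 30}, 171.
\item Gurevich, A.V. and Pitaevskii, L.P. (1987) Sov. Phys. JETP {\bf 66}, 490.
\item Han, M. and Yu, P. (2012) {\it Normal Forms, Melnikov Functions and
Bifurcations of Limit Cycles}, Springer.
\item Johnson, R.S. (1970) J. Fluid Mech. {\bf 42}, 49.
\item Neishtadt, A. (2017) arXiv:1705.04347.
\item Neishtadt, A. and Okunev, A. (2020) arXiv:2003.05828.
\item Perthame, B. and Ryzhik, L. (2007) Commun. Math. Sci. {\bf 5}, 473.
\end{list}

\end{document}
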